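\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Sectorial equidistribution of the roots of $x^2+1$ modulo primes\\ without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every root of $x^2+1$ modulo a prime $p$ comes from a representation $p=a^2+b^2$, and so carries an angle. Refining a theorem of Duke, Friedlander and Iwaniec, Musicantov and Zehavi showed that the roots whose angles lie in a prescribed sector are equidistributed. Their proof rests on the nonspherical spectral theory of arithmetic quotients of $SL_2(\R)$.

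We give a short proof which uses neither spectral theory nor smoothing. The relevant Poincar\'e series hardly changes on a small ball, so its value is controlled by its $L^2$ norm, and this norm unfolds into Kloosterman sums. The bilinear estimate and the sieve are proved in full. The only nonelementary inputs are Weil's bound and Hecke's theorem on the angles of Gaussian primes.
\end{abstract}

\section{Introduction}
For a positive integer $n$, let $R(n)$ be the set of residues $\nu$ modulo $n$ which solve
\[
\nu^2+1\equiv 0 \pmod n .
\]
List the pairs $(\nu,p)$ with $p$ prime, $\nu\in R(p)$ and $0<\nu<p$, first by the size of $p$ and then by the size of $\nu$. The \textit{normalized roots} $\nu/p$ form a sequence
\[
Y=\Big(\frac12,\frac25,\frac35,\frac5{13},\frac8{13},\dots\Big),
\]
which Duke, Friedlander and Iwaniec~\cite{DFI} showed to be equidistributed in $[0,1]$. Each pair $(\nu,p)$ comes from exactly one lattice point $(a,b)$ in the first quadrant, through
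\[
p=a^2+b^2,\qquad \nu\equiv\overline{a}b\pmod p,
\]
where $\overline a$ is the inverse of $a$ modulo $p$. We call the argument of $a+bi$ the \textit{angle} of the root.

For composite moduli, Hooley~\cite{HOOLEY} obtained a power saving in the Weyl sums of quadratic roots from Weil's bound for Kloosterman sums. Prime moduli require such a saving along the multiples of a large integer, and in~\cite{DFI} it comes from the spectral expansion of a Poincar\'e series. T\'oth~\cite{TOTH} extended the theorem to positive discriminants, and Ngo~\cite{NGO} sharpened his estimates. Grimmelt and Merikoski~\cite{GM} obtained uniformity in the discriminant, again by spectral methods. For positive discriminants and composite moduli, the joint distribution of roots and angles is treated in~\cite{MW,KRISHNAN}.

\subsection{The problem}
Let $Y_{\alpha,\beta}$ be the subsequence of $Y$ formed by the roots whose angle lies in $[\alpha,\beta]$. Our purpose is to give a simple proof of the following theorem of Musicantov and Zehavi~\cite{MZ}.

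\begin{theorem}[Main Theorem]\label{theorem:main}
For all $0\le x<y\le1$ and $0\le\alpha<\beta\le\pi/2$,
\[
\lim_{N\to\infty}\frac{\#\{n\le N:(Y_{\alpha,\beta})_n\in(x,y)\}}{N}=y-x .
\]
\end{theorem}

The proof gives the joint equidistribution of the normalized roots and their angles. It uses no result of~\cite{MZ} or~\cite{DFI}, and so it also reproves the equidistribution of $Y$.

Throughout, $p$ is a prime, $e(t)=e^{2\pi it}$, $\tau$ is the divisor function, and $\epsilon>0$ is arbitrarily small and may change from line to line. We quote two classical theorems.

\begin{theorem}[Weil's bound, see {\cite[Corollary 11.12]{IK}}]\label{theorem:weil}
For $h\in\Z$ and $c\ge1$, the Kloosterman sum
\[
S(h,h;c)=\sum_{\substack{a,d \bmod c\\ ad\equiv1\,(c)}}e\Big(\frac{h(a+d)}{c}\Big)
\]
satisfies $|S(h,h;c)|\le\tau(c)(h,c)^{1/2}c^{1/2}$.
\end{theorem}

\begin{theorem}[Hecke~\cite{HECKE}]\label{theorem:hecke}
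The number of pairs $(\nu,p)$ with $p\le N$ is asymptotic to $N/\log N$, and their angles become equidistributed in $[0,\pi/2]$ as $N\to\infty$.
\end{theorem}

Beyond these we need only the estimates of Chebyshev and Mertens, and the elementary bounds
\[
\#R(n)\le\tau(n)\ll_\epsilon n^\epsilon,\qquad
\sum_{n\le N}\tau(n)^2\ll N\log^3N,\qquad
\sum_{n\le N}\tau(n)^3\ll N\log^7N .
\]

\subsection{The automorphic connection}
We recall the classical correspondence between roots, Gaussian integers and matrices.

\subsubsection{From roots to Gaussian integers}
For $\nu\in R(n)$, let $z(\nu,n)$ be a generator of the ideal $(n,\nu-i)$ of $\Z[i]$. It is defined up to a unit. Call $a+bi$ \textit{primitive} if $(a,b)=1$.

\begin{lemma}\label{lemma:gauss}
\begin{enumerate}
\item[(a)] One has $|z(\nu,n)|^2=n$, and a rational integer is divisible by $z(\nu,n)$ if and only if it is divisible by $n$.
\item[(b)] The map $(\nu,n)\mapsto z(\nu,n)$ is a bijection onto the primitive Gaussian integers modulo units. Its inverse is $a+bi\mapsto(\overline ab,\,a^2+b^2)$.
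\item[(c)] If $\nu\in R(mn)$, then $z(\nu,mn)=z(\nu,m)z(\nu,n)$ up to a unit. Here $m$ and $n$ need not be coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $(n,\nu-i)$ is the kernel of the surjective ring homomorphism $\Z[i]\to\Z/n\Z$ which sends $i$ to $\nu$. This gives (a), and shows that $z(\nu,n)$ determines $n$ and $\nu$. Being a divisor of $\nu-i$, the number $z(\nu,n)$ is primitive.

Conversely, let $z=a+bi$ be primitive, $n=|z|^2$ and $\nu=\overline ab\in R(n)$. Then $\nu-i\equiv-i\overline az\pmod n$, so $z$ divides $z(\nu,n)$. The two have the same norm, and (b) follows. For (c), the product $(m,\nu-i)(n,\nu-i)$ is contained in $(mn,\nu-i)$, and both ideals have norm $mn$.
\end{proof}

We may now define the angle for every modulus by $\theta(\nu,n)=\arg z(\nu,n)$ modulo $\pi/2$. For $k\in\Z$ put
\[
\chi_k(\nu,n)=e^{4ik\theta(\nu,n)} .
\]
These are Hecke's characters. By (c),
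\begin{equation}\label{eq:mult}
\chi_k(\nu,mn)=\chi_k(\nu,m)\chi_k(\nu,n)\qquad\text{for }\nu\in R(mn).
\end{equation}

\subsubsection{From Gaussian integers to matrices}
Let $G=SL_2(\R)$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$, write
\[
u=u(g)=ai+b,\qquad v=v(g)=ci+d,\qquad x=x(g)=\frac{ac+bd}{c^2+d^2}.
\]
Then
\begin{equation}\label{eq:coordinates}
\overline uv=(ac+bd)-i,\qquad g(i)=\frac uv=x+\frac{i}{|v|^2},
\end{equation}
where the bar now denotes complex conjugation. The pair $(x,v)\in\R\times\mathbb{C}^\times$ is a system of coordinates on $G$. In these coordinates the Haar measure, which is both left and right invariant, is $dg=dx\,dv$, with $dv$ the area measure. (With $y=|v|^{-2}$ and $\theta=\arg v$, this is the familiar $\frac12y^{-2}dx\,dy\,d\theta$.)

Left multiplication by $T_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ fixes $v$ and adds $t$ to $x$. Let $\Gamma_\infty=\{T_t:t\in\Z\}$, and let $\Gamma_0(q)$ be the group of matrices in $SL_2(\Z)$ with $q\mid c$.

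\begin{lemma}\label{lemma:matrices}
Let $\omega\in R(q)$, and choose $\xi\in SL_2(\Z)$ with $v(\xi)=z(\omega,q)$. As $g$ runs over $\Gamma_\infty\backslash\Gamma_0(q)\xi$, the formulas
\[
n=|v(g)|^2,\qquad \nu/n\equiv x(g)\pmod 1
\]
produce exactly the pairs $(\nu,n)$ with $q\mid n$, $\nu\in R(n)$ and $\nu\equiv\omega\pmod q$, each four times. Moreover $v(g)=z(\nu,n)$ up to a unit.
\end{lemma}

\begin{proof}
The map $g\mapsto v(g)$ identifies $\Gamma_\infty\backslash SL_2(\Z)$ with the primitive Gaussian integers. By~\eqref{eq:coordinates}, $v(g)$ divides $\nu-i$. It has norm $n$, so $\nu\in R(n)$ and $v(g)=z(\nu,n)$ up to a unit. Thus $\Gamma_\infty\backslash SL_2(\Z)$ produces every pair four times.

Next, the conditions $q\mid n$ and $\nu\equiv\omega\pmod q$ hold if and only if $v(\xi)\mid v(g)$. One direction is Lemma~\ref{lemma:gauss}(c). For the other, a divisor $v(\xi)$ of $v(g)$ divides both $n$ and $(\nu-i)-(\omega-i)$, and Lemma~\ref{lemma:gauss}(a) applies.

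Finally, write $g=\gamma\xi$, where $\gamma\in SL_2(\Z)$ has bottom row $(c,d)$. Then $v(g)=c\,u(\xi)+d\,v(\xi)$. The numbers $u(\xi)$ and $v(\xi)$ are coprime, as they span $\Z[i]$. Hence $v(\xi)\mid v(g)$ if and only if $v(\xi)\mid c$, that is, $q\mid c$.
\end{proof}

\subsection{Weyl sums and sharp summations}
The Weyl sums for the root and the angle together are
\[
\rho_{h,k}(n)=\sum_{\nu\in R(n)}\chi_k(\nu,n)\,e\Big(\frac{h\nu}{n}\Big),\qquad\text{so that}\quad|\rho_{h,k}(n)|\le\tau(n).
\]
The main theorem reduces to the following statement.

\begin{theorem}\label{theorem:primes}
For fixed integers $h\ne0$ and $k$, one has $\sum_{p\le N}\rho_{h,k}(p)=o(N/\log N)$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{theorem:main}]
By Theorem~\ref{theorem:hecke}, the same estimate holds for $h=0$ and $k\neq0$, and the number of pairs with $p\le N$ is asymptotic to $N/\log N$. Each prime supplies at most two pairs. Weyl's criterion therefore shows that the sequence $(\nu/p,\theta(\nu,p))$ is equidistributed in $\R/\Z\times\R/\frac\pi2\Z$. Now divide the number of its terms in $(x,y)\times[\alpha,\beta]$ by the number in $[0,1]\times[\alpha,\beta]$.
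\end{proof}

As in~\cite{DFI}, sums over primes are reached through sums over the multiples of an integer $q$. We also prescribe the root modulo $q$.

\begin{definition}[Linear forms]
For $\omega\in R(q)$ and real $N\ge1$, let
\[
\mathcal L_{h,k}(N;\omega,q)=\sum_{\substack{n\le N\\ q\mid n}}\ \sum_{\substack{\nu\in R(n)\\ \nu\equiv\omega\,(q)}}\chi_k(\nu,n)\,e\Big(\frac{h\nu}{n}\Big).
\]
\end{definition}

\begin{definition}[The Poincar\'e series]
For $g\in G$ with coordinates $(x,v)$, let
\[
\phi(g)=e(hx)\Big(\frac{v}{|v|}\Big)^{4k}\mathbf 1_{|v|^2\le N},\qquad
P(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)}\phi(\gamma g).
\]
\end{definition}

For each $g$ the sum is finite, since the numbers $v(\gamma g)$ are distinct points of a lattice. It defines a function on $\Gamma_0(q)\backslash G$, and Lemma~\ref{lemma:matrices} says that
\begin{equation}\label{eq:LP}
4\,\mathcal L_{h,k}(N;\omega,q)=P(\xi).
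\end{equation}

\subsection{Rundown of the technique}
The frame of the proof is due to Duke, Friedlander and Iwaniec: a Poincar\'e series for the linear sums, Cauchy--Schwarz for the bilinear sums, and a sieve with the exponents $1/2$ and $1/3$. Lifting the series to $SL_2(\R)$ in order to see the angle is the starting point of Musicantov and Zehavi.

Both papers expand a smoothed series spectrally, apply Cauchy--Schwarz, and return to Kloosterman sums through trace formulas, where Weil's bound is applied. On $SL_2(\R)$ this requires estimates for Whittaker functions and Eisenstein series that are uniform in the weight, and the construction of a positive nonspherical kernel. Our main observation is that the passage through the spectrum can be omitted.

In section~\ref{section:pointwise} we bound $P(\xi)$ in terms of the $L^2$ norm of $P$ and its oscillation on a small ball around $\xi$. Thickening a point in this way is a standard device in lattice point counting, see~\cite{DRS,EM}, although here no mixing is needed.

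In section~\ref{section:norm} we bound the norm by unfolding. The resulting identity is of a classical kind, see Selberg~\cite{SELBERG}, and underlies the geometric side of the Kuznetsov formula. It suffices to bound each integral in it by the volume of its support. In section~\ref{section:oscillation} we bound the oscillation term by term.

In section~\ref{section:primes} we pass to primes. Because we detect the angle by characters, which are multiplicative, it drops out of the bilinear sums. The sieve is a shortened form of the one in~\cite{DFI}. Its treatment of Legendre's identity follows the method of Vinogradov and Harman, see~\cite{HARMAN}.

\section{Constructing an upper bound on $|P(\xi)|$}\label{section:pointwise}
All of the cancellation in the proof of Theorem~\ref{theorem:primes} comes from one estimate.

\begin{theorem}\label{theorem:pointwise}
Let $q^2\le N$, $1\le|h|\le N$ and $\omega\in R(q)$. Then
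\[
\mathcal L_{h,k}(N;\omega,q)\ll_{k,\epsilon}(h,q)^{1/4}\,\frac{N^{1+\epsilon}}{q}\Big(\frac{q^2}{N}\Big)^{1/10}.
\]
\end{theorem}

\textbf{Remark}: in the corresponding bound of~\cite[Proposition 1]{DFI}, which has no angle, the exponent of $q^2/N$ is $1/20$. Any positive exponent would serve our purpose.

We keep these hypotheses until the end of section~\ref{section:oscillation}. For $0<\delta\le1/10$, put
\[
B_\delta=\{\sigma\in G:\|\sigma-I\|_{\mathrm{op}}\le\delta\},\qquad
\|P\|^2=\int_{\Gamma_0(q)\backslash G}|P(g)|^2\,dg,
\]
where $\|\cdot\|_{\mathrm{op}}$ is the Euclidean operator norm. Theorem~\ref{theorem:pointwise} reduces to two claims.

\begin{claim}\label{claim:norm}
One has $\|P\|^2\ll_\epsilon(h,q)^{1/2}N^{3/2+\epsilon}/q$.
\end{claim}

\begin{claim}\label{claim:oscillation}
For $\sigma\in B_\delta$, one has $|P(\xi\sigma)-P(\xi)|\ll_{k,\epsilon}N^\epsilon(\delta N/q+1)$.
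\end{claim}

\begin{proof}[Proof of Theorem~\ref{theorem:pointwise}]
The set $\xi B_\delta$ injects into $\Gamma_0(q)\backslash G$. Indeed, if $\gamma\xi\sigma=\xi\sigma'$ with $\gamma\in\Gamma_0(q)$ and $\sigma,\sigma'\in B_\delta$, then
\[
\xi^{-1}\gamma\xi-I=(\sigma'-\sigma)\sigma^{-1}
\]
is an integer matrix of norm at most $2\delta/(1-\delta)<1$, and so it vanishes. Consequently
\[
\int_{B_\delta}|P(\xi\sigma)|^2\,d\sigma\le\|P\|^2 .
\]
As $G$ is three dimensional, $B_\delta$ has volume $\gg\delta^3$. Hence some $\sigma\in B_\delta$ satisfies $|P(\xi\sigma)|\ll\delta^{-3/2}\|P\|$, and the two claims give
\[
P(\xi)\ll\frac{N^{1+\epsilon}}{q}\left((h,q)^{1/4}\delta^{-3/2}\Big(\frac{q^2}{N}\Big)^{1/4}+\delta+\frac qN\right).
\]
Take $\delta=\frac1{10}(q^2/N)^{1/10}$, note that $q/N\ll\delta$, and use~\eqref{eq:LP}.
\end{proof}

\section{Bounding the norm $\|P\|$}\label{section:norm}
\begin{proof}[Proof of Claim~\ref{claim:norm}]
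The strip $0\le x(g)<1$ is a fundamental domain for $\Gamma_\infty$. Unfolding one factor of $|P|^2$ and expanding the other, we get
\begin{equation}\label{eq:unfold}
\|P\|^2=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)}\ \int_{0\le x(g)<1}\phi(\gamma g)\overline{\phi(g)}\,dg .
\end{equation}
The computation below gives a finite result when $\phi$ is replaced by $|\phi|$, which justifies all rearrangements.

The cosets are indexed by their bottom rows $(c,d)$, which are the coprime pairs with $q\mid c$. The terms $\gamma$ and $-\gamma$ are equal, since $\phi(-g)=\phi(g)$. The two cosets with $c=0$ contribute $\pi N$ each. For $c>0$ we have
\[
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}=T_{a/c}\,w_c\,T_{d/c},\qquad w_c=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}.
\]
Since $\phi(T_tg)=e(ht)\phi(g)$, the substitution $g\mapsto T_{-d/c}\,g$ turns the term $\gamma$ of~\eqref{eq:unfold} into
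\[
e\Big(\frac{h(a+d)}c\Big)\int_{d/c\le x(g)<d/c+1}\phi(w_cg)\overline{\phi(g)}\,dg .
\]
As $d$ runs over a residue class modulo $c$, the exponential is constant, because $ad\equiv1\pmod c$, and the strips tile $G$. Therefore
\begin{equation}\label{eq:kloosterman}
\|P\|^2=2\pi N+2\sum_{c>0,\ q\mid c}S(h,h;c)\,I_c,\qquad I_c=\int_G\phi(w_cg)\overline{\phi(g)}\,dg .
\end{equation}

We estimate $I_c$ trivially. Since $v(w_cg)=c\,u(g)$, the integrand is supported where $|v|\le\sqrt N$ and $|u|\le\sqrt N/c$. By~\eqref{eq:coordinates}, we have $|u||v|\ge1$ and $|u|\ge|x||v|$. The first inequality shows that $I_c=0$ for $c>N$. The second shows that $|x|\le\sqrt N/(c|v|)$ on the support, whence
\[
|I_c|\le\int_{|v|\le\sqrt N}\frac{2\sqrt N}{c|v|}\,dv=\frac{4\pi N}{c}.
\]
Insert this and Weil's bound into~\eqref{eq:kloosterman}, and write $c=qr$. As $(h,qr)\le(h,q)(h,r)$,
\[
\|P\|^2\ll N+N^{1+\epsilon}\,\frac{(h,q)^{1/2}}{q^{1/2}}\sum_{r\le N/q}\frac{(h,r)^{1/2}}{r^{1/2}} .
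\]
Sorting by the value of $(h,r)$, the last sum is at most $\tau(|h|)\sum_{s\le N/q}s^{-1/2}\ll N^\epsilon(N/q)^{1/2}$. The claim follows, since $N\le N^{3/2}/q$.
\end{proof}

\section{Bounding the oscillation of $P$}\label{section:oscillation}
\begin{proof}[Proof of Claim~\ref{claim:oscillation}]
Let $g\in G$ have bottom row $(c,d)$. The bottom row of $g\sigma$ is $(c,d)\sigma$, so
\begin{equation}\label{eq:v}
|v(g\sigma)-v(g)|\le\delta|v(g)| .
\end{equation}
The point $\zeta=\sigma(i)=u(\sigma)/v(\sigma)$ satisfies $|\zeta-i|\le 2\delta/(1-\delta)\le3\delta$. Hence $|c\zeta+d|\ge\frac12|v(g)|$, and
\begin{equation}\label{eq:x}
|x(g\sigma)-x(g)|\le|g(\zeta)-g(i)|=\frac{|\zeta-i|}{|c\zeta+d|\,|ci+d|}\le\frac{6\delta}{|v(g)|^2}.
\end{equation}

Now $P(\xi\sigma)-P(\xi)$ is the sum of $\phi(g\sigma)-\phi(g)$ over $g\in\Gamma_\infty\backslash\Gamma_0(q)\xi$. By Lemma~\ref{lemma:matrices}, $n=|v(g)|^2$ is a multiple of $q$, and each value of $n$ occurs at most $4\tau(n)$ times. By~\eqref{eq:v} there are three ranges.
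\begin{itemize}
\item If $n>N(1-\delta)^{-2}$, then $\phi(g\sigma)=\phi(g)=0$.
\item The range $N(1+\delta)^{-2}<n\le N(1-\delta)^{-2}$ contains $O(\delta N/q+1)$ multiples of $q$, each of which contributes $O(N^\epsilon)$.
\item If $n\le N(1+\delta)^{-2}$, then both cutoffs equal $1$, and \eqref{eq:v} and \eqref{eq:x} give $\phi(g\sigma)-\phi(g)\ll_k\delta(1+|h|/n)$. These terms contribute $\ll\delta N^\epsilon(N+|h|)/q\ll\delta N^{1+\epsilon}/q$.
\end{itemize}
Adding the three contributions proves the claim.
\end{proof}

\section{Equidistribution to prime moduli}\label{section:primes}
It remains to prove Theorem~\ref{theorem:primes}. Fix $h\ne0$, $k$ and $0<\eta<1/12$, and write $\rho=\rho_{h,k}$ and $\chi=\chi_k$. We take $N$ large in terms of $h,k,\eta$. Implied constants may depend on these three parameters unless we say otherwise. Put
\[
U=N^{1/3-\eta},\qquad V=N^{1/2-2\eta},\qquad W=\log^{20}N .
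\]

\subsection{Linear sums}
\begin{claim}\label{claim:linear}
One has
\[
\sum_{q\le N^{1/2-\eta}}\bigg|\sum_{n\le N,\ q\mid n}\rho(n)\bigg|\ll N^{1-\eta/6}.
\]
\end{claim}

\begin{proof}
The inner sum equals $\sum_{\omega\in R(q)}\mathcal L_{h,k}(N;\omega,q)$, which is $\ll N^{9/10+\epsilon}q^{-4/5}$ by Theorem~\ref{theorem:pointwise}. Summing over $q$ gives $O(N^{1-\eta/5+\epsilon})$.
\end{proof}

\subsection{Bilinear sums}
\begin{claim}\label{claim:bilinear}
With $J$ running over the subintervals of $(W,\min(U,N/m)]$, one has
\[
\sum_{m\le N/W}\tau(m)\max_J\bigg|\sum_{p\in J}\rho(mp)\bigg|\ll\frac{N}{\log^3N}.
\]
\end{claim}

\begin{proof}
Cover $(W,U]$ by $O(\log N)$ disjoint intervals $(Q,2Q]$ with $W\le Q\le U$. Such an interval can meet $J$ only if $m\le M:=N/Q$. For an interval $J'\subseteq(Q,2Q]$, Fourier inversion on $\Z$ gives
\[
\bigg|\sum_{p\in J'}\rho(mp)\bigg|\le\int_{-1/2}^{1/2}\min\Big(2Q,\frac1{|t|}\Big)\bigg|\sum_{Q<p\le2Q}e(pt)\rho(mp)\bigg|\,dt .
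\]
The weight has integral $O(\log N)$. So it is enough to show, uniformly for $|b_p|\le1$, that
\begin{equation}\label{eq:B}
\mathcal B:=\sum_{m\le M}\tau(m)\bigg|\sum_{Q<p\le2Q}b_p\,\rho(mp)\bigg|\ll\frac N{\log^5N}.
\end{equation}

Sort the roots modulo $mp$ by their reduction $\kappa$ modulo $m$. By~\eqref{eq:mult}, the inner sum in~\eqref{eq:B} is $\sum_{\kappa\in R(m)}\chi(\kappa,m)A(\kappa,m)$, where
\[
A(\kappa,m)=\sum_{Q<p\le2Q}b_p\sum_{\substack{\nu\in R(mp)\\ \nu\equiv\kappa\,(m)}}\chi(\nu,p)\,e\Big(\frac{h\nu}{mp}\Big).
\]
Cauchy--Schwarz over the pairs $(\kappa,m)$ gives
\[
\mathcal B^2\le\bigg(\sum_{m\le M}\tau(m)^3\bigg)\sum_{m\le M}\sum_{\kappa\in R(m)}|A(\kappa,m)|^2\ll M\log^7N\sum_{Q<p_1,p_2\le2Q}|C(p_1,p_2)|,
\]
where
\[
C(p_1,p_2)=\sum_{m\le M}\ \sum_{\substack{\nu_1\in R(mp_1),\ \nu_2\in R(mp_2)\\ \nu_1\equiv\nu_2\,(m)}}\chi(\nu_1,p_1)\overline{\chi(\nu_2,p_2)}\,e\Big(\frac{h\nu_1}{mp_1}-\frac{h\nu_2}{mp_2}\Big).
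\]
On the diagonal, $|C(p,p)|\le4\sum_{m\le M}\tau(m)^2\ll M\log^3N$.

Let $p_1\ne p_2$, and put $q=p_1p_2$ and $h'=h(p_2-p_1)$. For every $m$, coprime to $q$ or not, the moduli $mp_1$ and $mp_2$ have greatest common divisor $m$ and least common multiple $mq$. By the Chinese Remainder Theorem, the pairs $(\nu_1,\nu_2)$ correspond bijectively to the roots $\nu\in R(mq)$. The exponential becomes $e(h'\nu/(mq))$, and the two characters depend only on $\nu$ modulo $q$. Hence
\[
C(p_1,p_2)=\sum_{\omega\in R(q)}\chi(\omega,p_1)\overline{\chi(\omega,p_2)}\;\mathcal L_{h',0}(Mq;\omega,q).
\]
Here $q/M\le4Q^3/N\le4N^{-3\eta}\le1$, $1\le|h'|\le Mq$ and $(h',q)=(h,q)\le|h|$. Theorem~\ref{theorem:pointwise}, with $Mq$ in place of $N$, gives
\[
C(p_1,p_2)\ll MN^\epsilon(q/M)^{1/10}\ll MN^{-\eta/4}.
\]
Altogether, since $MQ=N$ and $Q\ge\log^{20}N$,
\[
\mathcal B^2\ll M\log^7N\,\big(QM\log^3N+Q^2MN^{-\eta/4}\big)\ll\frac{N^2}{\log^{10}N},
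\]
which is~\eqref{eq:B}.
\end{proof}

\subsection{The sieve}
Let $\Pi$ be the product of the primes up to $U$. In what follows $d$ runs over the divisors of $\Pi$, while $\ell$ runs over $1$ and the primes in $(U,V]$. Distinct pairs $(d,\ell)$ have distinct products. With $\mu$ the M\"obius function, define
\[
\lambda(n)=\sum_{d\ell\mid n}\mu(d\ell)=
\begin{cases}
1-\#\{p\mid n:\ p\le V\}&\text{if }(n,\Pi)=1,\\
0&\text{otherwise.}
\end{cases}
\]
We show that $\lambda$ is close to the indicator function of the primes, and then that it does not correlate with~$\rho$.

\begin{claim}\label{claim:approximation}
With an absolute implied constant,
\[
\sum_{p\le N}\rho(p)=\sum_{n\le N}\lambda(n)\rho(n)+O\Big(\frac{\eta N}{\log N}\Big).
\]
\end{claim}

\begin{proof}
Since $U>N^{1/4}$, an integer $n\le N$ coprime to $\Pi$ has at most three prime factors, counted with multiplicity. So every term of either sum is $O(1)$, and we may discard all $n\le V^2=N^{1-4\eta}$.

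Let $V^2<n\le N$ and $(n,\Pi)=1$. If $n$ is prime, then $\lambda(n)=1$. If $n=p_1p_2$ with $p_1\le p_2$, then $p_2>V$, so $\lambda(n)=0$ unless $V<p_1\le N^{1/2}$. If $n=p_1p_2p_3$ with $p_1\le p_2\le p_3$, then $U<p_1\le N^{1/3}$.

We count the composite $n$ that remain by applying Chebyshev's bound to their largest prime factor, which exceeds $N^{1/4}$. Their number is
\[
\ll\frac N{\log N}\bigg(\sum_{V<p_1\le N^{1/2}}\frac1{p_1}+\sum_{U<p_1\le N^{1/3}}\frac1{p_1}\sum_{U<p_2\le N}\frac1{p_2}\bigg)\ll\frac{\eta N}{\log N},
\]
by Mertens' estimate.
\end{proof}

\begin{claim}\label{claim:correlation}
One has $\sum_{n\le N}\lambda(n)\rho(n)\ll N/\log^3N$.
\end{claim}

\begin{proof}
The sum equals
\[
\sum_{d,\ell}\mu(d\ell)\sum_{n\le N,\ d\ell\mid n}\rho(n).
\]
Let $p^+(d)$ be the largest prime factor of $d$, with $p^+(1)=1$. We split the terms into three cases.

\textbf{Case 1}: $d\le N^\eta$. Then $d\ell\le N^{1/2-\eta}$, and Claim~\ref{claim:linear} applies.

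\textbf{Case 2}: $d>N^\eta$ and $p^+(d)\le W$. Then $d$ has at least $\eta\log N/\log W$ distinct prime factors, so every multiple $n$ of $d$ satisfies $\tau(n)\ge2^{\eta\log N/\log W}\ge\log^{10}N$. Each $n$ occurs for at most $\tau(n)$ pairs $(d,\ell)$. The contribution is therefore at most
\[
\sum_{\substack{n\le N\\ \tau(n)\ge\log^{10}N}}\tau(n)^2\le\frac1{\log^{10}N}\sum_{n\le N}\tau(n)^3\ll\frac N{\log^3N}.
\]

\textbf{Case 3}: $d>N^\eta$ and $p=p^+(d)>W$. Write $d=pd'$ and $n=pm$, so that $d'\ell\mid m$ and $\mu(d\ell)=-\mu(d'\ell)$. For each $m$ there are at most $\tau(m)$ pairs $(d',\ell)$. Once $m$, $d'$ and $\ell$ are fixed, $p$ runs over all the primes in the interval
\[
\max\big(W,\ p^+(d'),\ N^\eta/d'\big)<p\le\min(U,N/m).
\]
So this contribution is bounded by the sum in Claim~\ref{claim:bilinear}.
\end{proof}

Claims~\ref{claim:approximation} and~\ref{claim:correlation} give
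\[
\limsup_{N\to\infty}\ \frac{\log N}{N}\bigg|\sum_{p\le N}\rho(p)\bigg|\ll\eta,
\]
with an absolute implied constant. Letting $\eta\to0$ proves Theorem~\ref{theorem:primes}, and with it Theorem~\ref{theorem:main}. \qed

\end{document}
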